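# Multiplicity-free subgroups of finite groups: a finite analogue of Krämer's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the strong Gelfand subgroups of all but finitely many finite simple groups. Proper ones occur only in alternating groups, linear groups and three-dimensional unitary groups. We also prove a structure theorem for strong Gelfand pairs in arbitrary finite groups. It determines, up to finitely many exceptions, the possible composition factors of a group with a Gelfand–Tsetlin chain.

## 1. Introduction

A subgroup $H$ of a finite group $G$ is *strong Gelfand* if every irreducible complex character of $G$ is multiplicity-free on $H$. A *Gelfand–Tsetlin chain* is a chain $G=G_0>G_1>\dots>G_l=1$ in which each term is strong Gelfand in the preceding one. Such a chain gives every irreducible representation of $G$ a basis that is canonical up to scalars.

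Krämer [K] classified the analogous pairs of compact connected Lie groups. For finite groups, the best previous results concern particular families.

* Anderson, Humphries and Nicholson [AHN] treated $S_n$. Can, She and Speyer [CSS] treated $C_2\wr S_n$.
* The classification is known for $SL_2(q)$ [BH, GH], for $Sp_4(2^f)$ [HM], and for the Suzuki and sporadic groups [M1, M2].
* Humphries [H] obtained restrictions for $Sp_{2m}(2)$, and showed that it has no proper strong Gelfand subgroup for $m=4,5,6$.
* Zelevinsky's branching rules [Z] give $GL_n(q)$ a Gelfand–Tsetlin chain.

To my knowledge, no family of groups of Lie type of unbounded rank had been classified. We prove that there is an absolute constant $c$ for which the following three statements hold.

**Theorem A.** *Let $S$ be a nonabelian finite simple group with $|S|>c$. A proper subgroup $H$ is strong Gelfand if and only if one of the following holds.*

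1. *$S=A_n$ and $H=A_{n-1}$.*
2. *$S=PSL_n(q)$ with $n\ge3$ and $\gcd(n,q-1)=1$, and $H$ is the stabilizer of a point or a hyperplane.*
3. *$S=PSU_3(q)$ with $3\nmid q+1$, and $H$ is a Borel subgroup.*
4. *$S=PSL_2(q)$, and $H$ is a Borel subgroup; or $q\equiv5\pmod 8$ and $H$ has index $2$ in a Borel subgroup; or $q$ is even and $H$ is cyclic of order $q+1$ or dihedral of order $2(q+1)$.*

Let $\mathcal C$ be the class of simple groups
$$PSp_n(q)\ (n\ge8),\qquad PSU_n(q)\ (n\ge8),\qquad P\Omega^\epsilon_n(q)\ (n\ge9),$$
with $q$ arbitrary.

**Theorem B.** *Let $S$ be a nonabelian simple group. Suppose that either $S\in\mathcal C$, or $|S|>c$ and $S$ is not isomorphic to any $A_n$, $PSL_n(q)$ or $PSU_3(q)$. Let $H$ be a strong Gelfand subgroup of any finite group $G$. Then $K\le HL$ for every chief factor $K/L$ of $G$ that is a direct power of $S$.*

**Corollary C.** *A nonabelian simple group of order greater than $c$ is a composition factor of some group with a Gelfand–Tsetlin chain if and only if it is $A_n$, $PSL_n(q)$ or $PSU_3(q)$. It has such a chain itself if and only if it appears in Theorem A. No group with a composition factor in $\mathcal C$ has such a chain.*

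The results for $\mathcal C$ have no exceptions. Outside $\mathcal C$, we do not compute $c$ or list the finitely many exceptions. Some exist, such as $Sp_6(2)$ [H] and $M_{11},M_{12},M_{22}$ [M2]. The proofs use the classification of finite simple groups and published results on their maximal subgroups.

The method is to restrict an irreducible parabolically induced character to $H$ and compare the contributions of two *opposite* flags. Multiplicity-freeness forces many opposite flags into a single $H$-orbit, and this is rarely possible.

## 2. Preliminaries

We abbreviate multiplicity-free to m.f. and write $\sigma^G$ for an induced character. Let $k(H)$ be the class number of $H$, and put $D(H)=\sum_{\psi\in\mathrm{Irr}(H)}\psi(1)$. The following facts are standard.

**(F1)** A character that is m.f. on $H$ is m.f. on every overgroup of $H$. If $(G,H)$ is a strong Gelfand pair, then so are $(G,K)$, $(K,H)$ and $(G/N,HN/N)$, for $H\le K\le G$ and $N\lhd G$.

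**(F2)** If $\chi$ is m.f. on $H$, then $\chi(1)\le D(H)\le\sqrt{k(H)|H|}$.

**(F3)** If $\sigma$ is a character of $K\le G$ and $\sigma^G$ is m.f. on $H$, then $\sigma$ is m.f. on $H\cap K$, by Mackey's formula.

**(F4)** A strong Gelfand subgroup of a 2-transitive group has at most two orbits, since the permutation character is $1$ plus an irreducible character.

**Lemma 2.1.** *Let $G$ act transitively on a set containing $x_0$. Let $\sigma$ be a character of $G_{x_0}$, and put $\sigma_{gx_0}={}^g\sigma$. Suppose $\sigma^G$ is m.f. on $H$. If $\sigma_x$ and $\sigma_y$ have a common constituent on $H_x\cap H_y$, then $x$ and $y$ lie in the same $H$-orbit.*

*Proof.* Otherwise $\sigma^G|_H$ contains $(\sigma_x|_{H_x})^H+(\sigma_y|_{H_y})^H$. By Mackey's formula, the inner product of these two summands is at least $\langle\sigma_x,\sigma_y\rangle_{H_x\cap H_y}>0$. ∎

For $S$ of Lie type in characteristic $p$, write $\mathrm{Inndiag}(S)=\mathbf G^F$ with $\mathbf G$ simple of adjoint type. Let $r$ be the rank of $\mathbf G$ and $\nu$ its number of positive roots. Define $q$ by $|S|_p=q^\nu$, so that $q$ is irrational for Suzuki and Ree groups. The Steinberg character $\mathrm{St}$ restricts to the regular character of a Sylow $p$-subgroup. We have $|S|\le q^{2\nu+r}$, and $k(S)\le15.2q^r$ by [FG, Corollary 1.2].

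We regard odd-dimensional orthogonal groups in characteristic 2 as symplectic groups. In symplectic and unitary spaces, "singular" means "isotropic".

## 3. The class $\mathcal C$

**Lemma 3.1.** *Let $s=p^f$.*

(a) *Any two cuspidal irreducible characters of $PGL_3(s)$ agree on every element with an eigenvector in $\mathbb F_s^3$.*

(b) *There is a cuspidal irreducible character $\rho$ such that $\rho^\gamma\ne\rho$ for every field automorphism $\gamma\neq1$, and $\bar\rho^{\,\gamma}\ne\rho$ for every field automorphism $\gamma$.*

(c) *If $K\le PGL_3(s)$ is intransitive on the 2-subspaces of $\mathbb F_s^3$, then any two cuspidal irreducible characters have a common constituent on $K$.*

*Proof.* We use the character table [Gr]. The cuspidal characters $\rho_\phi$ correspond to the orbits $\{\phi,\phi^s,\phi^{s^2}\}$ of size three on the characters of $\mathbb F_{s^3}^\times/\mathbb F_s^\times$. They have degree $(s-1)^2(s+1)$. Call an element *elliptic* if it has no eigenvector. On elliptic elements $|\rho_\phi|\le3$. On all other elements the value of $\rho_\phi$ is independent of $\phi$. This gives (a).

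For (b), take $\phi$ of order $e=s^2+s+1$. The order of $p$ modulo $e$ divides $3f$ and exceeds $2f$, so it equals $3f$. Moreover $-1$ is not a power of $p$ modulo $e$, since otherwise $e$ would divide $p^{3f/2}+1<e$. These two facts give (b).

For (c), suppose that two cuspidal characters are orthogonal on $K$. By (a), the non-elliptic elements contribute nonnegative terms to their inner product. Hence $K$ contains at least $b=(s-1)^4(s+1)^2/9$ elliptic elements. In particular $K$ is irreducible.

If $s\le3$, then $e$ is prime, so an elliptic element generates a transitive Singer cycle. Let $s\ge4$. By the Mitchell–Hartley classification (see [BHR]), an irreducible subgroup not containing $PSL_3(s)$ has order at most $s^4<b$ when $s\ge5$. When $s=4$ we have $b=225$, and such a subgroup has order at most $216$ or is $A_6$. But $A_6$ has only 80 nonidentity elements of order dividing $e=21$. Thus $K\ge PSL_3(s)$, and $K$ is transitive. ∎

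We need the following consequence of the classification of maximal factorizations [LPS, Theorem A]; see also [GGP].

**(T)** *If $S\in\mathcal C$, then a subgroup of $\mathrm{Aut}(S)$ that is transitive on totally singular 2-spaces, or on totally singular 3-spaces, contains $S$.*

Indeed, the Witt index is at least 4, and the stabilizers of these subspaces are maximal parabolic subgroups. For these groups, the only parabolic factors in the tables of [LPS] are stabilizers of singular points or of maximal totally singular subspaces.

**Proposition 3.2.** *Let $S\in\mathcal C$ and $S\le A\le\mathrm{Aut}(S)$. Every strong Gelfand subgroup $H$ of $A$ contains $S$.*

*Proof.* The group $A$ is induced by semilinear similarities of the natural module $V$. Put $G=A\cap PGL(V)$, and let $\Omega$ be the set of totally singular 3-spaces. For $X\in\Omega$, the group $S_X$ induces all of $PGL(X)$. Let $\rho_X$ be the inflation to $G_X$ of the character in Lemma 3.1(b). Call $X,Y\in\Omega$ *opposite* if $X\cap Y^\perp=0$.

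*Step 1: $\rho_X^A$ is irreducible.* Let $g\in A\setminus G_X$ and $Y=gX$. Then ${}^g\rho_X=(\rho^\gamma)_Y$ for a field automorphism $\gamma$, with $\gamma\ne1$ if $g\notin G$. By Mackey's criterion, we must show that this character is disjoint from $\rho_X$ on $G_X\cap G_Y$.

If $Y=X$, this is Lemma 3.1(b). If $Y$ is opposite $X$, then $G_X\cap G_Y$ induces $PGL(X)$ on $X$, and acts on $Y$ by the dual or conjugate-dual action. So Lemma 3.1(b) applies again.

In the remaining case, choose a standard basis of $V$, with hyperbolic pairs $e_i,f_i$, such that $X=\langle e_1,e_2,e_3\rangle$ and $Y$ is spanned by basis vectors. There is a subspace $C$ spanned by basis vectors with
$$X\cap Y\subseteq C\subseteq X\cap Y^\perp,\qquad 0\ne C\ne X.$$
For $e_i\in C$ and $e_j\in X\setminus C$, consider the root elements of $S$ given by $e_j\mapsto e_j+ae_i$, $f_i\mapsto f_i-\bar af_j$, where $\bar a=a$ outside the unitary case. They fix $Y$ pointwise. On $X$ they generate the unipotent radical of the stabilizer of $C$. A cuspidal representation has no nonzero vector fixed by this radical, so the two characters are disjoint.

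*Step 2.* Put $H_0=H\cap G$. By Step 1 and (F3), $\rho_X^G$ is m.f. on $H_0$.

Suppose that for some $X\in\Omega$ the group $(H_0)_X$ is intransitive on the 2-subspaces of $X$. Let $Y$ be opposite $X$. On $G_X\cap G_Y$, both $\rho_X$ and $\rho_Y$ are inflated from cuspidal characters of $PGL(X)$. By Lemmas 3.1(c) and 2.1, $Y$ lies in the $H_0$-orbit of $X$. This orbit is therefore closed under opposition. The opposition graph is connected, because $S$ is primitive on $\Omega$. So $H_0$ is transitive on $\Omega$.

Otherwise, any two 2-spaces in a common member of $\Omega$ lie in one $H_0$-orbit. Since $S$ is primitive on totally singular 2-spaces, the same connectivity argument shows that $H_0$ is transitive on them.

In both cases (T) gives $S\le H$. ∎

## 4. Groups of bounded rank

In this section $S$ is of exceptional Lie type, or classical of dimension at most 9, and $q$ is sufficiently large. Implied constants are absolute.

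For $S\le G\le\mathrm{Inndiag}(S)$, let $B=UT$ be a Borel subgroup, with unipotent radical $U$ and torus $T$. Let $W$ be the relative Weyl group and $w_0$ its longest element. We inflate characters $\theta\in\mathrm{Irr}(T)$ to $B$, and call the elements of $G/B$ *chambers*. If $x=B$ and $y=w_0B$, then $G_x\cap G_y=T$. On this subgroup $\theta_x=\theta$ and $\theta_y=\theta^{w_0}$.

**Lemma 4.1.** *Let $S\le A\le\mathrm{Aut}(S)$ and $G=A\cap\mathrm{Inndiag}(S)$. Then some $\theta\in\mathrm{Irr}(T)$ induces irreducibly from $B$ to $A$.*

*Proof.* Let $\Gamma$ be the group generated by the standard field and graph automorphisms. The group $W\rtimes\Gamma$ has order $O(\log q)$. It acts on $T\cap S$, whose order is at least a positive constant times $q^r$. By the Bruhat decomposition and Mackey's criterion, it suffices to find a character of $T\cap S$ with trivial stabilizer and extend it to $T$.

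Let $1\ne a\in W\rtimes\Gamma$. It fixes as many characters of $T\cap S$ as elements. One of $a^{\pm1}$ is induced by an endomorphism of the algebraic torus that acts on the real span of the roots as $b\tau$, with $\tau$ orthogonal and $1\le b\le q^{1/2}$.

If $b>1$, there are at most $|\det(b\tau-1)|=O(q^{r/2})$ fixed elements. If $b=1$, then $\tau$ is a nontrivial automorphism of the root system commuting with $F$. Its fixed subgroup has dimension less than $r$ and boundedly many components, so it has $O(q^{r-1})$ rational points.

Thus only a proportion $O(q^{-1/2}\log q)$ of the characters have nontrivial stabilizer. ∎

**Lemma 4.2.** *Let $S\le G\le \mathrm{Inndiag}(S)$, where $S$ is symplectic of dimension at least 4, unitary of dimension at least 3, or orthogonal of dimension at least 5. Let $M$ be the stabilizer of a 1-space, nonsingular if $S=PSU_3(q)$. Alternatively, let $q$ be even and $M=O^\pm_{2m}(q)<Sp_{2m}(q)$. Then there are chambers $x,y$ in different $M$-orbits with $M_x\cap M_y=1$.*

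*Proof.* Write $V=\langle e_1,f_1\rangle\perp\dots\perp\langle e_m,f_m\rangle\perp V_0$, with $V_0$ anisotropic. Let $x,y$ be the opposite chambers defined by $(e_1,\dots,e_m)$ and $(f_1,\dots,f_m)$. Their common stabilizer $T$ is induced by similarities that are diagonal on the $e_i,f_i$ and act on $V_0$ by a field multiplication. Here we identify $V_0$ with $\mathbb F_{q^2}$ if $\dim V_0=2$.

In the first case, consider the vectors
$$v=e_1+\sum_{i=2}^m(e_i+c_if_i)+v_0,$$
where all $c_i\neq0$, and $v_0\in V_0$ is nonzero if $V_0\ne0$. These vectors attain every norm, or every nonzero norm for $PSU_3(q)$. So after conjugation we may assume $M=G_{\langle v\rangle}$.

An element of $T\cap M$ has a representative fixing $v$. This representative fixes $e_1$, and fixes the nonzero nondegenerate space $\langle e_1,f_1\rangle^\perp$ pointwise. It is therefore an isometry, and so it fixes $f_1$ too. Hence $T\cap M=1$. Since $v\perp e_1$ but $v\not\perp f_1$, the chambers lie in different $M$-orbits.

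In the second case, choose the quadratic form to vanish on $e_1$ and on no other basis vector. Both Arf invariants occur in this way. Again $T\cap M=1$, and $x,y$ lie in different orbits. ∎

**Proposition 4.3.** *Let $S\le G\le\mathrm{Inndiag}(S)$ with $S\not\cong PSL_2(q)$. Let $M$ be a maximal subgroup of $G$ not containing $S$. Suppose that $\theta^G$ is m.f. on $M$ for some $\theta\in\mathrm{Irr}(T)$. Then either $S=PSU_3(q)$ and $M$ is a Borel subgroup, or $S=PSL_n(q)$ and $M$ is a point or hyperplane stabilizer.*

*Proof.* **Step 1: $M$ is parabolic.** Suppose not. Then $O_p(M)=1$ by the Borel–Tits theorem. We first show that $k(M)=O(q^r)$.

By Larsen–Pink [LaP, Theorem 0.2], $M$ has normal subgroups $M_2\le M_1$ such that $|M:M_1|$ is bounded, $M_2$ is an abelian $p'$-group, and $M_1/M_2$ is a direct product of simple groups $S_i$ of Lie type in characteristic $p$. The number and ranks of the $S_i$ are bounded, since $r$ is bounded. If $T_i$ is a Cartan subgroup of $S_i$, then $k(S_i)=O(|T_i|)$. So $k(M)=O(|E|)$, where the $p'$-group $E$ is the preimage of $\prod T_i$.

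By Jordan's theorem, $E$ has an abelian subgroup of bounded index. This subgroup normalizes an $F$-stable maximal torus [SS, II.5.16]. Hence $|E|=O(q^r)$, as required.

Now (F2) gives $q^{2\nu}\le k(M)|M|$, and so
$$|G:M|=O(q^{2r}).\tag{1}$$
For exceptional groups other than Suzuki groups, every proper subgroup of $S$ has index at least $q^{2r+1}$ [GMPS, Table 4]. The non-parabolic maximal subgroups of Suzuki groups have order $O(q^{10/3})$, which is less than $q^\nu=q^4$. So $S$ is classical.

Up to automorphisms and the isomorphisms between classical groups, the tables in [BHR, Chapter 8] leave only these possibilities satisfying (1):

* the stabilizer of a nonsingular 1-space in a unitary or orthogonal group;
* $O^\pm_{2m}(q)<Sp_{2m}(q)$ with $q$ even;
* a subgroup of type $GL_3(q^{1/2})$ or $GU_3(q^{1/2})$, with $S=PSL_3(q)$.

The first two include type $Sp_4$ in $PSL_4$ and $PSU_4$, types $Sp_2\wr S_2$ and $Sp_2(q^2)$ in $PSp_4$, and the spin subgroups of $P\Omega_8^+$. They are excluded by Lemmas 4.2 and 2.1. In the third case $D(M)=O(q^{5/2})$, contradicting (F2).

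**Step 2: relative rank one.** We must exclude $M=B$ in the Suzuki groups and the small Ree groups. In both, $Z(U)\le U'$ and $T$ acts fixed-point-freely on $Z(U)$. Take $\psi\in\mathrm{Irr}(U)$ nontrivial on $Z(U)$. Then $\psi(1)\ge2$ and $\psi^B$ is irreducible. Since $\theta^G|_U$ contains the regular character, $\theta^G|_B$ contains $\psi^B$ at least twice.

**Step 3: reduction to a Levi subgroup.** Let the relative rank be at least 2, and let $\alpha$ be the node of the Coxeter diagram omitted by $M$. Suppose that $\alpha$ is not an end node of a diagram of type $A$. Then $\alpha$ lies in a connected subdiagram $I$ of one of two kinds:

(i) $I$ has type $B_m$ or $D_m$ with $m\ge3$ (where $D_3=A_3$), and $\alpha$ corresponds to singular points;

(ii) $I$ consists of two nodes joined by a bond with label $h\in\{4,6,8\}$.

Indeed, if $\alpha$ is on a multiple bond, take (ii). If not, and $\alpha$ has two neighbours, take $D_3$. Otherwise follow the diagram from $\alpha$ to the first multiple bond or branch.

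Let $L$ be the standard Levi subgroup for $I$, and put $P=M\cap L$. Apply (F3) to the standard parabolic subgroup with Levi factor $L$. This shows that the principal series character $\theta^L$ is m.f. on $P$.

In case (i), apply Lemma 4.2 to $L/Z(L)$. It gives chambers $x,y$ of $L$ in different $P$-orbits with $P_x\cap P_y\le Z(L)$. As $\theta_x=\theta_y$ on $Z(L)$, this contradicts Lemma 2.1.

**Step 4: case (ii).** Chambers and $w_0$ now refer to $L$. Write $Q=O_p(P)=U_1\cdots U_{h-1}$, with the relative root subgroups in their natural order. Each has order at least $q$, and those with odd index have a common order $q_\alpha$.

For a chamber $x$, let $C_x\subset L/P$ be the big Bruhat cell determined by $x$. Then $|C_x|=|Q|$. Its complement has size $e$, where $|Q|/q_\alpha\le e=O(|Q|/q)$.

The number $|C_x\setminus C_y|$ is the same for all opposite pairs $x,y$. A proportion $1-O(1/q)$ of all chambers $x$ are opposite $y$. Any given element of $L/P$ lies in $C_x$ for a proportion $1-O(1/q)$ of all $x$. Averaging over $x$ therefore gives
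$$|C_x\setminus C_y|\ge |Q|/(2q_\alpha).\tag{2}$$
Take $x,y$ to be the standard opposite pair, so that $C_x\cong Q$ as a $T$-set. We claim that
$$|Q:C_Q(t)|\ge q\,q_\alpha\quad\text{for all }t\in T\text{ with }t^{w_0}\ne t.\tag{3}$$

Let $J=\{i:C_{U_i}(t)\ne1\}$, and let $s_i$ be the reflection belonging to $U_i$. A nonidentity element of $U_i$ lies in $U_{-i}\,g\,U_{-i}$ for a unique representative $g$ of $s_i$, where $U_{-i}$ is the opposite root subgroup. If $t$ centralizes that element, it therefore centralizes $g$. Hence $s_i$ fixes $t$ for $i\in J$, and these reflections generate a group not containing $w_0$. So either $|J|\le1$, or $h=6$ and all members of $J$ have the same parity.

Unless $h=6$ and $J=\{1,3,5\}$, the complement of $J$ contains an odd index and at least one other index, which proves (3). In the remaining case the index in (3) is at least $|U_2||U_4|$. This suffices unless $S={}^3D_4(q)$ and $q_\alpha=q^3$. But there the absolute roots belonging to $U_1,U_3,U_5$ generate the root lattice, and they are all trivial on $t$. This forces $t=1$. So (3) holds.

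There are boundedly many subgroups $C_Q(t)$, as each is determined by the set of absolute roots trivial on $t$. By (2) and (3), some $z\in C_x\setminus C_y$ is fixed by no $t$ with $t^{w_0}\ne t$. Then $x,y$ lie in different $L_z$-orbits, while $\theta_x=\theta_y$ on $L_z\cap T$. Since $L_z$ is conjugate to $P$, this contradicts Lemma 2.1. ∎

## 5. Linear groups of dimension at least three

Let $S=PSL_n(q)$, with $n\ge3$ and $|S|$ sufficiently large. We write $\circ$ for Harish-Chandra induction of characters of general linear groups. A product of irreducible characters with pairwise disjoint cuspidal supports is irreducible [Gr, Z].

**Proposition 5.1.** *Let $S\le G\le PGL_n(q)$. Let $M$ be a maximal subgroup of $G$ that is strong Gelfand and does not contain $S$. Then $M$ is a point or hyperplane stabilizer.*

*Proof.* For $n\le9$, use Lemma 4.1 and Proposition 4.3. Let $n\ge10$.

Suppose $M$ is irreducible. By the theorems of Aschbacher and Liebeck [KL, Li], either $|M|\le(n+2)!\,q^{n^2/3}$, or $M$ has one of the types
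$$GL_{n/2}(q)\wr S_2,\quad GL_{n/2}(q^2),\quad GL_n(q^{1/2}),\quad GU_n(q^{1/2}),\quad Sp_n(q),\quad O^\epsilon_n(q).$$
For these six types $|M|\le q^{n(n+1)/2}$, and the bounds of [FG] give $k(M)=O(q^{n+1})$ uniformly in $n$. In all cases $D(M)<q^{n(n-1)/2}=\mathrm{St}(1)$, apart from finitely many $(n,q)$. This contradicts (F2).

So $M$ is the stabilizer of a $j$-space $X$. By duality we may take $j\le n/2$. Suppose $j\ge2$.

With $\rho$ as in Lemma 3.1(b), the character $\rho\circ1_{GL_{n-6}}\circ\bar\rho$ is irreducible and trivial on scalars. Twisting by a nontrivial linear character changes its cuspidal support, so it remains irreducible on $S$. On $G$ it is induced from a character $\sigma$ of the stabilizer of a flag with dimensions $3,n-3$.

Write $V=V_1\oplus V_0\oplus V_2$ with $\dim V_1=\dim V_2=3$. Let $x=(V_1\subset V_1+V_0)$ and $y=(V_2\subset V_2+V_0)$. As $j-1\le n-6$, we may take
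$$X=\langle v_1\rangle\oplus\langle v_0+v_2\rangle\oplus X_0,\qquad 0\ne v_i\in V_i,\quad X_0\subset V_0,\quad v_0\notin X_0.$$
Then $X\cap V_1\neq0=X\cap V_2$, so $x$ and $y$ lie in different $M$-orbits. The group $M_x\cap M_y$ preserves each $V_i$, and hence preserves $\langle v_1\rangle$ and $\langle v_2\rangle$. By Lemma 3.1(a), $\sigma_x=\sigma_y$ on this group. This contradicts Lemma 2.1. ∎

Let $R_n<GL_n(q)$ consist of the matrices with last row $(0,\dots,0,1)$. We use the following results of Zelevinsky [Z, §13].

**(Z1)** $(GL_n(q),R_n)$ and $(R_n,GL_{n-1}(q))$ are strong Gelfand pairs.

**(Z2)** There are distinct irreducible characters $[\beta]$ of $R_n$, indexed by $\beta\in\mathrm{Irr}(\mathbb F_q^\times)$, with $[\alpha\beta]=\alpha(\det)\cdot[\beta]$. If $\chi$ is a $\circ$-product of distinct cuspidal characters, one of which is $\beta$, then $\chi|_{R_n}$ contains $[\beta]$.

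**Proof of Theorem A for $PSL_n(q)$, $n\ge3$.** If $\gcd(n,q-1)=1$, then $S=PGL_n(q)$, and the image of $R_n$ is a hyperplane stabilizer. By (Z1) and duality, the listed subgroups are strong Gelfand.

Conversely, by Proposition 5.1 and duality, we need only consider subgroups of the image of $P$, the hyperplane stabilizer in $SL_n(q)$. Let $\lambda(g)$ be the bottom right entry of $g\in P$. For $\Lambda\le\mathbb F_q^\times$ put $P_\Lambda=\lambda^{-1}(\Lambda)$, and let $\Lambda^n$ be the group of $n$th powers in $\Lambda$.

*Claim. If $\Lambda^n\ne\mathbb F_q^\times$, then some irreducible character of $S$ is not m.f. on $P_\Lambda$.*

Choose $\alpha\ne1$ trivial on $\Lambda^n$. We seek a product $\chi=\beta\circ\alpha\beta\circ\pi$ of distinct cuspidal characters that is trivial on scalars and is fixed by no nontrivial linear twist.

If $n=3$, take $\pi=\alpha^{-1}\beta^{-2}$, with $\beta$ chosen so that $(\alpha\beta^3)^3\neq1\neq\alpha^2\beta^3$.

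If $n\ge4$, take $\beta=1$ and put $j=n-2$. Extend $\alpha^{-1}$ to a character $\phi$ of $\mathbb F_{q^j}^\times$ whose order is divisible by $(q^j-1)/(q-1)$. This number divides no $2(q^i-1)$ with $i$ a proper divisor of $j$, unless $(j,q)=(2,3)$. So $\phi^2$ has $j$ distinct Galois conjugates. Hence $\phi$ defines a cuspidal character $\pi$ that is fixed by no quadratic twist. A nontrivial twist preserving $\{1,\alpha\}$ is quadratic, so $\chi$ is as required.

Now $\chi$ gives an irreducible character of $S$. For $g\in P_\Lambda$ write $g=\lambda(g)g'$ with $g'\in R_n$. Then $\chi(g)=\chi(g')$ and $\alpha(\det g')=1$. So the two constituents $[\beta]$ and $[\alpha\beta]$ give the same character of $P_\Lambda$. This proves the claim.

Taking $\Lambda=\mathbb F_q^\times$ shows that $\gcd(n,q-1)=1$ is necessary. Assume this, so that $S=SL_n(q)$. Write $P=Q\rtimes L$ with $L\cong GL_{n-1}(q)$. It remains to show that no maximal subgroup $H$ of $P$ is strong Gelfand in $S$. Suppose that one is.

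If $Q\not\le H$, then $H$ is a complement to $Q$. We have $H^1(L,Q)=0$: use the action of the scalars if $q>2$, and [JP] if $q=2$. So $H$ is conjugate to $L$. But $L$ has three orbits on projective points, contradicting (F4).

Thus $H=QK$, where $K$ is maximal and strong Gelfand in $L$. By (F4), $K$ is irreducible. By the claim, $K\not\ge SL_{n-1}(q)$, and hence $K\ge Z(L)$. For $n\ge4$ this contradicts Proposition 5.1 for $PGL_{n-1}(q)$.

For $n=3$, each nontrivial character $\mu$ of $Q$ occurs $q$ times in $\mathrm{St}$. By Clifford theory its eigenspace is m.f. for $K_\mu$, so $|K_\mu|\ge q$. As $|L_\mu|=q(q-1)$, it follows that $K$ meets every Sylow $p$-subgroup of $L$ nontrivially. By Sylow's theorem, $K$ is transitive on the projective line. Its image in $PGL_2(q)$ therefore has order at least $q(q+1)$. Dickson's list of subgroups now gives $K\ge SL_2(q)$, a contradiction. ∎

## 6. The remaining families

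Throughout this section $|S|$ is sufficiently large.

In $PSU_3(q)$ and $PSL_2(q)$, a strong Gelfand subgroup contained in $B=UT$ must contain $U$. Indeed, it is conjugate to $U_0T_0$ with $U_0\le U$ and $T_0\le T$. On $S/B$ this group has orbits of sizes $1$ and $|U_0|$, so (F4) gives $U_0=U$.

### 6.1. $PSU_3(q)$

We first show, by a variant of Gelfand's trick, that the Borel subgroup $\tilde B=U\tilde T$ is strong Gelfand in $\tilde G=GU_3(q)$.

Use the hermitian form given by the antidiagonal permutation matrix $J$. The map $\tau(g)=Jg^{\mathsf T}J=\bar g^{-1}$ is an anti-automorphism of $\tilde G$ preserving $\tilde B$. Let $u(a,b)\in U$ have first row $(1,a,b)$. Then $\tau(u(a,b))=u(-\bar a,b)$.

Every element outside $\tilde B$ is $\tilde B$-conjugate to some $g=Jt\,u(a,b)$ with $t\in\tilde T$. Since $\tau(Jt)=Jt$, the element $\tau(g)$ is $U$-conjugate to $Jt\,u(-\bar a,b)$. The latter is conjugate to $g$ by $\mathrm{diag}(1,-\bar a/a,1)$ if $a\ne0$, and equals $g$ if $a=0$. So $\tau$ fixes every $\tilde B$-class outside $\tilde B$.

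Let $\mathcal A$ be the centralizer of $\tilde B$ in $\mathbb C\tilde G$. Then $\mathcal A=Z(\mathbb C\tilde B)\oplus\mathcal A'$, where $\mathcal A'$ is spanned by the class sums outside $\tilde B$. The first summand is central in $\mathcal A$. For $a,b\in\mathcal A'$ we have
$$ab-ba=ab-\tau(ab)\in Z(\mathbb C\tilde B).$$
So all commutators in $\mathcal A$ are central. But $\mathcal A$ is a direct sum of matrix algebras whose sizes are the restriction multiplicities. These sizes must therefore all be 1. This proves the assertion, and with it sufficiency in Theorem A(3).

Conversely, let $H<S$ be strong Gelfand. By Lemma 4.1 and Proposition 4.3, we may assume $H\le B$, so $H=UT_0$. Put $d=\gcd(3,q+1)$ and $Z=Z(U)$. The group $T$ is cyclic of order $(q^2-1)/d$, and $|C_T(Z)|=(q+1)/d$. Let $C=C_{T_0}(Z)$.

Each of the $q-1$ nontrivial characters of $Z$ lies under a unique irreducible character of $U$, of degree $q$, and has inertia group $UC$ in $H$. So the irreducible characters of $H$ that are nontrivial on $Z$ have degree sum $q(q-1)|C|$. The corresponding part of $\mathrm{St}$ has dimension $q^3-q^2$. Hence $|C|\ge q$, which forces $d=1$ and $|C|=q+1$.

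Suppose $T_0\ne T$. A nontrivial character of $T/T_0$ then has order dividing $q-1$, so it equals $\theta^{q+1}$ for some $\theta$. Since $\theta^{w_0}=\theta^{-q}\ne\theta$, the character $\theta^S$ is irreducible. Its constituents $\theta$ and $\theta^{w_0}$ on $B$ agree on $H$, a contradiction. So $H=B$.

### 6.2. $PSL_2(q)$

This case is close to the results for $SL_2(q)$ in [BH, GH].

In any irreducible character, each nontrivial character of $U$ occurs at most once. The $U$-fixed space has dimension at most one, except in $\theta^S$ with $\theta^2\neq1$, where it affords $\theta+\theta^{-1}$. Thus $UT_0$ is strong Gelfand exactly when no nontrivial square in $\mathrm{Irr}(T)$ is trivial on $T_0$. This means that $T_0=T$, or that $|T:T_0|=2$ and $|T|\equiv2\pmod4$. The last congruence says that $q\equiv5\pmod8$.

Any strong Gelfand subgroup $H$ has $D(H)\ge q+1$. A dihedral group of order $2j$ has $D=j+\gcd(2,j)$, and a subfield subgroup over $\mathbb F_{q_0}$ has $D\le q_0^2+1$. Among subgroups not contained in a Borel subgroup, Dickson's list therefore leaves two cases.

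* $q$ is even, and $H$ is cyclic of order $q+1$ or dihedral of order $2(q+1)$. On the cyclic group, each irreducible character of $S$ restricts to a subcharacter of the regular character. So both subgroups are strong Gelfand.
* $H$ is a subfield subgroup with $q=q_0^2$ and $D(H)=q+1$. If $H$ were strong Gelfand, every irreducible character of degree $q+1$ would contain $1_H$. This would give $|S:H|\ge(q+1)(q-5)/4$, whereas $|S:H|=O(q^{3/2})$.

### 6.3. $A_n$

It is well known that $A_{n-1}$ is strong Gelfand, and we recall the reason. If removing boxes from a partition $\lambda$ gives both $\mu$ and its conjugate $\mu'\ne\mu$, then $\lambda=\mu\cup\mu'$ is self-conjugate. In that case $\chi^\lambda$ splits on $A_n$ into two constituents conjugate under $S_{n-1}$, and each contains $\chi^\mu|_{A_{n-1}}$ once. The branching rule gives no other repetitions.

Let $H<A_n$ be strong Gelfand. For $3\le j\le n-3$, the Littlewood–Richardson rule shows that $\chi^{(n-3,2,1)}$ contains $\chi^{(j-1,1)}\otimes\chi^{(n-j-1,1)}$ twice on $S_j\times S_{n-j}$. As $\chi^{(n-3,2,1)}$ is irreducible on $A_n$, the group $H$ preserves no set of such a size $j$. So it has an orbit $\Delta$ of size at least $n-2$.

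Some irreducible character of $A_n$ has degree at least $\sqrt{|A_n|/k(A_n)}$. By (F2), for $H\le K\le A_n$,
$$|A_n:K|\le k(A_n)k(K)\le e^{O(\sqrt n)}k(K).\tag{4}$$
Since $k(H)\le2^{n-1}$ [LiP], the group $H^\Delta$ has index at most $2^{n+o(n)}$ in $\mathrm{Sym}(\Delta)$. Bochert's bound $\lfloor(|\Delta|+1)/2\rfloor!$ for the index excludes primitive groups not containing $\mathrm{Alt}(\Delta)$. An imprimitive group with at least three blocks has index at least $3^{n-o(n)}$, by Stirling's formula. If there are two blocks, the stabilizer $K$ of the block system has index $2^{n-o(n)}$ and $k(K)=e^{O(\sqrt n)}$, contradicting (4).

Hence $H^\Delta\ge\mathrm{Alt}(\Delta)$. So either $H=A_{n-1}$, or $H$ lies in $K=(S_{n-2}\times S_2)\cap A_n$.

To exclude $K$, take a self-conjugate partition $\mu$ of $n-2$ that is not a square. Obtain $\lambda$ by adding the addable box in the first row and another addable box of $\mu$ outside the first column. Then $\lambda\ne\lambda'$, so $\chi^\lambda$ is irreducible on $A_n$. On $S_{n-2}\times S_2$ it contains both $\chi^\mu\otimes1$ and $\chi^\mu\otimes\mathrm{sgn}$. These agree on $K$, because $\mu=\mu'$.

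## 7. Arbitrary finite groups

**Proposition 7.1.** *Let $S$ be as in Theorem B, and let $S\le A\le\mathrm{Aut}(S)$. Every strong Gelfand subgroup $H$ of $A$ contains $S$.*

*Proof.* For $S\in\mathcal C$ this is Proposition 3.2. Otherwise, for $c$ large enough, the classification of finite simple groups places $S$ in the setting of Section 4.

Suppose $S\not\le H$. By (F1) we may assume $A=HS$. Put $G=A\cap\mathrm{Inndiag}(S)$. Then $G=(H\cap G)S$, so $H\cap G$ lies in a maximal subgroup $M$ of $G$ not containing $S$. By Lemma 4.1, (F3) and (F1), some $\theta^G$ is m.f. on $M$. This contradicts Proposition 4.3. ∎

Together with Sections 5 and 6, this completes the proof of **Theorem A**.

**Proof of Theorem B.** Passing to $G/L$, it suffices to show that $H$ contains every normal subgroup $N=S_1\times\dots\times S_l$ with all $S_i\cong S$. We may assume $G=NH$. By induction on $l$, we may assume that $H$ permutes the factors transitively. Suppose $R=H\cap N\ne N$.

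Let $G_1=N_G(S_1)$ and $H_1=H\cap G_1$, so that $G_1=NH_1$. Let $A$ and $A_1$ be the images of $G_1$ and $H_1$ in $\mathrm{Aut}(S_1)$. Then $A=SA_1$.

Let $\xi\in\mathrm{Irr}(A)$. If $\xi$ is trivial on $S$, it is irreducible on $A_1$. Otherwise its inflation to $G_1$ lies over a character $\zeta\otimes1\otimes\dots\otimes1$ of $N$ with $\zeta\neq1$, whose inertia group lies in $G_1$. By Clifford theory $\xi^G$ is irreducible, so $\xi$ is m.f. on $A_1$ by (F3). Thus $A_1$ is strong Gelfand in $A$, and Proposition 7.1 gives $A_1\ge S$.

The projection of $R$ to $S_1$ is normalized by $A_1$. So either $R$ projects onto every factor, or $R=1$. In each case we define a subgroup $I\ge N$ and a homomorphism $\pi:I\to\mathrm{Aut}(S\times S)$.

* Suppose $R$ projects onto every factor. By Scott's lemma on subdirect products of simple groups, its projection to some pair of factors, say $S_1\times S_2$, is a diagonal subgroup. Let $I=N_G(S_1\times S_2)$, and let $\pi$ be the conjugation action.
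* Suppose $R=1$. Let $I=G_1=N\rtimes H_1$ and $\pi(nh)=(\overline{nh},\bar h)$, where bars denote images in $\mathrm{Aut}(S_1)$.

In both cases $\pi(I)\ge S\times S$, and $E=\pi(H\cap I)$ meets $S\times S$ in a diagonal subgroup $\Sigma\cong S$. In the first case this holds because a diagonal subgroup is self-normalizing in $S\times S$. Hence $|E:\Sigma|\le2|\mathrm{Out}(S)|^2$.

Choose $\xi\in\mathrm{Irr}(\pi(I))$ lying over $\mathrm{St}\otimes\mathrm{St}$. Its inflation to $I$ lies over a character of $N$ whose inertia group is $I$. So $\xi^G$ is irreducible, and $\xi$ is m.f. on $E$ by (F3). For $\psi\in\mathrm{Irr}(\Sigma)$, the character $\psi^E$ has at most $|E:\Sigma|$ constituents, counted with multiplicity. Thus $\psi$ occurs at most $|E:\Sigma|$ times in $\xi|_\Sigma$. It follows that
$$q^{2\nu}\le\xi(1)\le2|\mathrm{Out}(S)|^2D(S)\le8|\mathrm{Out}(S)|^2q^{\nu+r}.$$

If $S\in\mathcal C$, then $\nu-r\ge12$ and $|\mathrm{Out}(S)|\le q^3$, so this inequality fails. Otherwise $S$ has bounded rank, $\nu-r\ge2$ and $|\mathrm{Out}(S)|=O(\log q)$, so it fails for $|S|>c$. ∎

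**Proof of Corollary C.** Let $S$ be as in Theorem B. If $S$ is a composition factor of $G$, then by that theorem it is a composition factor of every strong Gelfand subgroup of $G$. So no chain of such subgroups reaches $1$.

Conversely, $A_n>A_{n-1}>\cdots$ is a Gelfand–Tsetlin chain, and (Z1) gives one for $GL_n(q)$. A composition series of a solvable group is a Gelfand–Tsetlin chain. Hence Section 6 gives chains for $GU_3(q)$ and $PSL_2(q)$ through their Borel subgroups. Passing to quotients by scalars gives chains for the groups in Theorem A(2) and A(3). By Theorem A, no other nonabelian simple group of order greater than $c$ has a proper strong Gelfand subgroup. ∎
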